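\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On spectral Cantor-Moran measures and an average over translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{(N_n,B_n,L_n)\}$ be a sequence of Hadamard triples with $B_n\subset\{0,1,\dots,N_n-1\}$. An, Fu and Lai proved that the Cantor-Moran measure
$$
\mu=\delta_{\frac{1}{N_1}B_1}\ast\delta_{\frac{1}{N_1N_2}B_2}\ast\delta_{\frac{1}{N_1N_2N_3}B_3}\ast\cdots
$$
has a spectrum in $\Z$ if $\liminf_n\#B_n<\infty$. We give a short, self-contained proof, which averages over the translates of $L_n$ and applies Parseval's identity on $\Z/N_n\Z$. It needs no weak limits, no equicontinuity and no division into cases. It also makes no use of the assumption on $\#B_n$, so it settles the case that An, Fu and Lai left open.
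\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
Write $e_\lambda(x)=e^{2\pi i\lambda x}$. A set $\Lambda\subset\R$ is a {\it spectrum} of a Borel probability measure $\mu$ on $\R$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$. A measure that has a spectrum is called {\it spectral}.
\end{definition}

The subject goes back to Fuglede \cite{F}, who considered Lebesgue measure restricted to a set. The first singular spectral measure without atoms was found by Jorgensen and Pedersen \cite{JP}. Their example, like most later ones, is assembled from finite pieces of the following kind.

\begin{definition}
Let $N\ge2$ be an integer and let $B,L\subset\Z$ be non-empty finite sets of equal size. Then $(N,B,L)$ is a {\it Hadamard triple} if the matrix $(\#B)^{-1/2}\big[e^{-2\pi i b\ell/N}\big]_{b\in B,\,\ell\in L}$ is unitary.
\end{definition}

Let $\delta_A$ be the uniform probability measure on a finite set $A$. Given Hadamard triples $\{(N_n,B_n,L_n)\}_{n\ge1}$, put $P_0=1$ and $P_n=N_1\cdots N_n$. Strichartz \cite{S} introduced the {\it Cantor-Moran measure}
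$$
\mu(N_n,B_n)=\delta_{B_1/P_1}\ast\delta_{B_2/P_2}\ast\delta_{B_3/P_3}\ast\cdots.
$$
It is easy to produce orthogonal exponentials for this measure from the sets $L_n$, and the difficulty is to make them complete. For a constant sequence of triples this was done by {\L}aba and Wang \cite{LW}, and in $\R^d$ by Dutkay, Haussermann and Lai \cite{DHL}. For general sequences it can be impossible (see Section 5). We consider the standard choice of digits.

\medskip

{\bf (Qu 1):} Is $\mu(N_n,B_n)$ spectral whenever $B_n\subset\{0,1,\dots,N_n-1\}$ for all $n$?

\medskip

The main theorem of An, Fu and Lai \cite[Theorem 1.3]{AFL} gives a spectrum in $\Z$ under the additional assumption $\liminf_n\#B_n<\infty$. Their proof studies the rescaled tails
$$
\nu_{>n}=\delta_{B_{n+1}/N_{n+1}}\ast\delta_{B_{n+2}/(N_{n+1}N_{n+2})}\ast\cdots
$$
and looks for a subsequence which is {\it equi-positive}. This means that $\sup_{k\in\Z}|\widehat{\nu_{>n}}(x+k)|$ is bounded away from zero, uniformly in $x$ and along the subsequence. If $\nu_{>n}$ does not tend weakly to $\rho=\frac12(\delta_0+\delta_1)$, they obtain one from compactness and a classification of the measures on $[0,1]$ whose Fourier transform vanishes on a coset of $\Z$. If $\nu_{>n}\to\rho$, they use Wiener's theorem and the bound on $\#B_n$. The case in which $\nu_{>n}\to\rho$ and $\#B_n\to\infty$ led them to a problem of Bourgain on sums of sines, and was left open.

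Li, Miao and Wang \cite{LMW1,LMW2} later extended the equi-positivity criterion and simplified the compactness step. Equi-positivity remains the usual tool; see for instance \cite{MZ}.

\subsection{Main result} The answer to {\bf (Qu 1)} is always yes.

\begin{theorem}\label{main}
Let $\{(N_n,B_n,L_n)\}$ be a sequence of Hadamard triples with $B_n\subset\{0,1,\dots,N_n-1\}$ for all $n$. Then $\mu(N_n,B_n)$ is a spectral measure, and it has a spectrum $\Lambda\subset\Z$.
\end{theorem}

This contains Theorems 1.3, 1.4, 1.5 and 1.8 of \cite{AFL}. To our knowledge it is new in the case left open there. We deduce it from one estimate. Equi-positivity asks for a single frequency at which the tail is large. We ask only for an orthogonal set of frequencies on which its $\ell^2$-norm is large, and such a set always exists.

\begin{theorem}\label{key}
Under the assumptions of Theorem \ref{main}, for every $n\ge0$ and $x\in\R$ there is a set $\Gamma\subset\Z$ such that $(N_{n+1},B_{n+1},\Gamma)$ is a Hadamard triple and
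\begin{equation}\label{eqkey}
\sum_{\gamma\in\Gamma}\big|\widehat{\nu_{>n}}(x+\gamma)\big|^2\ge\frac14.
\end{equation}
If $|x|\le\frac13$, then $\Gamma$ can be chosen to contain $0$.
\end{theorem}

\begin{remark}
Several ingredients of the proof are borrowed.
\begin{enumerate}
\item Proving completeness through a lower bound on step functions is the method of \cite{DHL} and \cite{LaiW}, and is close to Strichartz's criterion \cite{S}. Working along a sparse sequence of levels and changing frequencies within their residue classes is as in \cite{DHL} and \cite[Theorem 3.2]{AFL}.
\item Spectra arranged in a tree, with digits depending on the vertex, appear in the work of Dutkay, Han and Sun \cite{DHS} and of Dai, He and Lai \cite{DaiHL}.
\item Parseval's identity for $\delta_{B/N}$ is used in \cite[Theorem 5.4 and Remark 5.5]{AFL} to find one good frequency.
\end{enumerate}
What we add is the averaging argument of Lemma \ref{average}, and the observation that \eqref{eqkey} is enough for completeness.
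\end{remark}

\subsection{Organization of the paper} Section 2 contains notation and two standard lemmas, with their proofs. Theorem \ref{key} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5, which is not needed for these proofs, treats equi-positivity and Fourier frames.

\section{Notations and known results}

We write $\widehat\nu(\xi)=\int e^{-2\pi i\xi s}\,d\nu(s)$. For a finite set $B\subset\Z$, let $m_B=\widehat{\delta_B}$, a $1$-periodic function. Then $(N,B,L)$ is a Hadamard triple if and only if $\#L=\#B$ and $m_B((\ell-\ell')/N)=0$ for all distinct $\ell,\ell'\in L$. This property is preserved when we translate $L$ by an integer or change its elements by multiples of $N$. In particular we may assume that $0\in L_n$ for all $n$. From now on $\mu=\mu(N_n,B_n)$ is as in Theorem \ref{main}.

\subsection{The space of digits} Give $\Omega=\prod_{j\ge1}B_j$ the product of the uniform measures, so that the coordinates $b_1,b_2,\dots$ are independent. Inner products and norms are those of $L^2(\Omega)$. Put
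$$
X=\sum_{j\ge1}\frac{b_j}{P_j},\qquad X_n=\sum_{j\le n}\frac{b_j}{P_j},\qquad Y_n=P_n(X-X_n).
$$
The laws of $X$ and $Y_n$ are $\mu$ and $\nu_{>n}$, and we denote the law of $X_n$ by $\mu_n$. Since $0\le b_j\le N_j-1$, we have $0\le Y_n\le1$. Since $Y_n=(b_{n+1}+Y_{n+1})/N_{n+1}$, we have
\begin{equation}\label{refine}
\widehat{\nu_{>n}}(\xi)=m_{B_{n+1}}\Big(\frac{\xi}{N_{n+1}}\Big)\,\widehat{\nu_{>n+1}}\Big(\frac{\xi}{N_{n+1}}\Big).
\end{equation}

Let $V_n$ be the space of functions of $b_1,\dots,b_n$. These spaces increase, and their union is dense in $L^2(\Omega)$. Note that $P_nX_n$ is an integer and that $Y_n$ is independent of $b_1,\dots,b_n$. Hence, for $f\in V_n$ and $\lambda,\gamma\in\Z$,
\begin{equation}\label{factor}
\langle f,e_{\lambda+P_n\gamma}(X)\rangle=\langle f,e_\lambda(X_n)\rangle\;\widehat{\nu_{>n}}\Big(\frac{\lambda}{P_n}+\gamma\Big).
\end{equation}

The value of $X_n$ determines $b_1,\dots,b_n$. So $\Lambda$ is a spectrum of $\mu_n$ exactly when $\{e_\lambda(X_n):\lambda\in\Lambda\}$ is an orthonormal basis of $V_n$, that is, when $\#\Lambda=\#B_1\cdots\#B_n$ and $\widehat{\mu_n}(\lambda-\lambda')=0$ for distinct $\lambda,\lambda'\in\Lambda$. In that case $\{e_\lambda(X):\lambda\in\Lambda\}$ is orthonormal as well, because $\mu_n$ is a convolution factor of $\mu$.

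\subsection{Two standard lemmas}

\begin{lemma}\label{cos}
If $\nu$ is a probability measure on $[0,1]$ and $|y|\le\frac12$, then $|\widehat\nu(y)|\ge\cos\pi y$.
\end{lemma}

\begin{proof}
We have $|\widehat\nu(y)|\ge\operatorname{Re}\big(e^{\pi iy}\widehat\nu(y)\big)=\int\cos\big(\pi y(1-2s)\big)\,d\nu(s)$, and $|1-2s|\le1$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{extend}
Let $\Lambda\subset\Z$ be a spectrum of $\mu_n$, and for each $\lambda\in\Lambda$ let $(N_{n+1},B_{n+1},\Gamma_\lambda)$ be a Hadamard triple. Then the integers $\lambda+P_n\gamma$, where $\lambda\in\Lambda$ and $\gamma\in\Gamma_\lambda$, are distinct and form a spectrum of $\mu_{n+1}$.
\end{lemma}

\begin{proof}
Take two different pairs $(\lambda,\gamma)$ and $(\lambda',\gamma')$, and put $\xi=\lambda-\lambda'+P_n(\gamma-\gamma')$. As $\widehat{\mu_n}$ is $P_n$-periodic,
$$
\widehat{\mu_{n+1}}(\xi)=\widehat{\mu_n}(\lambda-\lambda')\,m_{B_{n+1}}(\xi/P_{n+1}).
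$$
The first factor vanishes if $\lambda\ne\lambda'$, and the second vanishes if $\lambda=\lambda'$. In particular $\xi\neq0$. Finally, there are $\#B_1\cdots\#B_{n+1}$ pairs.
\end{proof}

\section{An average over translates}

By \eqref{refine} and Lemma \ref{cos}, we are led to the function $|m_B(y)|^2\cos^2\pi y$. Its mean over the points $(x+k)/N$ is at least $1/(4\#B)$, and a translate of $L$ picks out $\#B$ of these points.

\begin{lemma}\label{average}
Let $N\ge2$, let $\emptyset\ne B\subset\{0,1,\dots,N-1\}$, and let $L\subset\Z$ be finite with $\#L\ge\#B$. Put $g(y)=|m_B(y)|^2\cos^2\pi y$. Then for every $x\in\R$ there is an integer $t$ such that
$$
\sum_{\ell\in L}g\Big(\frac{x+t+\ell}{N}\Big)\ge\frac14.
$$
\end{lemma}

\begin{proof}
Let $M=\#B$. Since $2|\cos\pi y|=|1+e^{-2\pi iy}|$,
$$
g(y)=\frac1{4M^2}\Big|\sum_{r=0}^{N}a_re^{-2\pi iry}\Big|^2,\qquad a_r=\mathbf 1_B(r)+\mathbf 1_{B+1}(r).
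$$
Put $y=(x+k)/N$ and regard the sum as a function of $k\in\Z/N\Z$. The terms $r=0$ and $r=N$ are constant, and the other terms are multiples of distinct non-trivial characters. Parseval's identity therefore gives
$$
\frac1N\sum_{k=0}^{N-1}g\Big(\frac{x+k}{N}\Big)\ge\frac1{4M^2}\sum_{r=1}^{N-1}a_r^2\ge\frac1{4M^2}\sum_{r=1}^{N-1}a_r\ge\frac1{4M}.
$$
The last step holds because, for each $b\in B$, at least one of $b$ and $b+1$ lies in $\{1,\dots,N-1\}$. As $g$ is $1$-periodic, the mean over $t=0,\dots,N-1$ of the sum in the lemma equals $\#L$ times the left side above. So this mean is at least $\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $|x|\le\frac13$, take $\Gamma=L_{n+1}$. By Lemma \ref{cos}, the term $\gamma=0$ alone is at least $\cos^2(\pi/3)=\frac14$.

For general $x$, write $(N,B,L)=(N_{n+1},B_{n+1},L_{n+1})$ and let $t$ be given by Lemma \ref{average}. For each $\ell\in L$ choose an integer $\gamma_\ell\equiv t+\ell\pmod N$ with $|x+\gamma_\ell|\le N/2$, and let $\Gamma=\{\gamma_\ell:\ell\in L\}$. Then $(N,B,\Gamma)$ is a Hadamard triple. By \eqref{refine} and Lemma \ref{cos},
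$$
\big|\widehat{\nu_{>n}}(x+\gamma_\ell)\big|^2\ge g\Big(\frac{x+\gamma_\ell}{N}\Big)=g\Big(\frac{x+t+\ell}{N}\Big).
$$
Summing over $\ell$ gives \eqref{eqkey}.
\end{proof}

\section{Construction of the spectrum}

\begin{proof}[Proof of Theorem \ref{main}]
We construct levels $0=r_0<r_1<\cdots$ and sets $\{0\}=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Z$ such that $\Lambda_k$ is a spectrum of $\mu_{r_k}$ and
\begin{equation}\label{lower}
\sum_{\lambda\in\Lambda_{k+1}}|\langle f,e_\lambda(X)\rangle|^2\ge\frac14\|f\|^2\qquad\text{for all } f\in V_{r_k}.
\end{equation}

Given $r_k$ and $\Lambda_k$, choose $n\ge r_k$ so large that $|\lambda|\le P_n/3$ for all $\lambda\in\Lambda_k$. Apply Lemma \ref{extend} successively with the sets $L_{r_k+1},\dots,L_n$. They all contain $0$, so we obtain a spectrum $\Lambda^*\subset\Z$ of $\mu_n$ containing $\Lambda_k$. For each $\lambda\in\Lambda^*$, let $\Gamma_\lambda$ be the set given by Theorem \ref{key} for $x=\lambda/P_n$, chosen to contain $0$ when $\lambda\in\Lambda_k$. Put
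$$
r_{k+1}=n+1,\qquad\Lambda_{k+1}=\bigcup_{\lambda\in\Lambda^*}(\lambda+P_n\Gamma_\lambda).
$$
Then $\Lambda_{k+1}$ contains $\Lambda_k$, and it is a spectrum of $\mu_{n+1}$ by Lemma \ref{extend}. For $f\in V_{r_k}\subset V_n$, \eqref{factor} and \eqref{eqkey} give
\begin{align*}
\sum_{\lambda\in\Lambda_{k+1}}|\langle f,e_{\lambda}(X)\rangle|^2
&=\sum_{\lambda\in\Lambda^*}|\langle f,e_\lambda(X_n)\rangle|^2\sum_{\gamma\in\Gamma_\lambda}\Big|\widehat{\nu_{>n}}\Big(\frac{\lambda}{P_n}+\gamma\Big)\Big|^2\\
&\ge\frac14\sum_{\lambda\in\Lambda^*}|\langle f,e_\lambda(X_n)\rangle|^2=\frac14\|f\|^2,
\end{align*}
which is \eqref{lower}.

Let $\Lambda=\bigcup_k\Lambda_k$. The union is increasing, so $\{e_\lambda(X):\lambda\in\Lambda\}$ is orthonormal. Let $\Pi$ be the orthogonal projection onto its closed span. By \eqref{lower}, $\|\Pi f\|\ge\frac12\|f\|$ on the dense subspace $\bigcup_kV_{r_k}$, and hence on all of $L^2(\Omega)$. Thus $\Pi$ has trivial kernel, and the system is complete. Since $h\mapsto h(X)$ is an isometry from $L^2(\mu)$ into $L^2(\Omega)$, it follows that $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$.
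\end{proof}

\section{Remarks and open questions}

\subsection{Equi-positivity} Keeping only the largest term in \eqref{eqkey}, we get
$$
\sup_{k\in\Z}\big|\widehat{\nu_{>n}}(x+k)\big|\ge\frac1{2\sqrt{\#B_{n+1}}}\qquad(x\in\R).
$$
So if $\liminf_n\#B_n<\infty$, we recover the equi-positive subsequence of \cite{AFL}, with an explicit constant. From this point of view, the bound on $\#B_n$ is needed only if one discards the other terms. Our argument does not decide whether the sum of sine problem holds for the digit sets of Hadamard triples, which is (Qu 2) of \cite{AFL}. It shows that {\bf (Qu 1)} can be answered without it.

\subsection{Fourier frames} The results of \cite{AFL} have versions for the frame triple towers of \cite{LaiW}, and our proof covers these too. Say that $(N,B,L)$ is a {\it frame triple with bounds} $0<c\le1\le C$ if the elements of $L\subset\Z$ are distinct modulo $N$ and, for all $h\in L^2(\delta_B)$,
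$$
c\,\|h\|_{L^2(\delta_B)}^2\le\sum_{\ell\in L}\Big|\frac1{\#B}\sum_{b\in B}h(b)e^{-2\pi ib\ell/N}\Big|^2\le C\,\|h\|_{L^2(\delta_B)}^2.
$$

\begin{theorem}
Let $(N_n,B_n,L_n)$ be frame triples with bounds $c_n,C_n$ and with $B_n\subset\{0,1,\dots,N_n-1\}$. Suppose that $c=\prod_nc_n>0$ and $C=\prod_nC_n<\infty$. Then there is a set $\Lambda\subset\Z$ such that $\{e_\lambda:\lambda\in\Lambda\}$ is a frame for $L^2(\mu(N_n,B_n))$ with bounds $c/4$ and $C$.
\end{theorem}

\begin{proof}
The bounds of a frame triple do not change when $L$ is translated by an integer or altered modulo $N$, and the lower bound forces $\#L\ge\#B$. So the proof of Theorem \ref{key} gives \eqref{eqkey} for a frame triple $(N_{n+1},B_{n+1},\Gamma)$ with bounds $c_{n+1},C_{n+1}$.

Lemma \ref{extend} is replaced by the following. Suppose that the elements of $\Lambda$ are distinct modulo $P_n$, and that $\{e_\lambda(X_n):\lambda\in\Lambda\}$ is a frame for $V_n$ with bounds $a,A$. Let each $(N_{n+1},B_{n+1},\Gamma_\lambda)$ be a frame triple with bounds $c_{n+1},C_{n+1}$. Then the integers $\lambda+P_n\gamma$ are distinct modulo $P_{n+1}$. For $f\in V_{n+1}$, let $f_b\in V_n$ be obtained by setting $b_{n+1}=b$, and put $h_\lambda(b)=e^{-2\pi i\lambda b/P_{n+1}}\langle f_b,e_\lambda(X_n)\rangle$. Then
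$$
\langle f,e_{\lambda+P_n\gamma}(X_{n+1})\rangle=\frac1{\#B_{n+1}}\sum_{b\in B_{n+1}}h_\lambda(b)e^{-2\pi ib\gamma/N_{n+1}}.
$$
Summing the squared moduli first over $\gamma\in\Gamma_\lambda$ and then over $\lambda$, we see that these exponentials form a frame for $V_{n+1}$ with bounds $ac_{n+1},AC_{n+1}$.

The construction of Section 4 now gives \eqref{lower} with $c/4$ in place of $1/4$. For $f\in V_{r_k}$, \eqref{factor} with $\gamma=0$ gives
$$
\sum_{\lambda\in\Lambda_k}|\langle f,e_\lambda(X)\rangle|^2\le\sum_{\lambda\in\Lambda_k}|\langle f,e_\lambda(X_{r_k})\rangle|^2\le C\|f\|^2.
$$
Letting $k\to\infty$, we obtain both frame bounds for $\Lambda=\bigcup_k\Lambda_k$ on $\bigcup_nV_n$. They extend to $L^2(\Omega)$ by density, and hence hold in $L^2(\mu)$.
\end{proof}

\subsection{Digits outside the standard range} The assumption $B_n\subset\{0,1,\dots,N_n-1\}$ cannot simply be dropped. For $N_n=2$, $B_1=\{0,1\}$ and $B_n=\{0,3\}$ $(n\ge2)$, all the triples $(2,B_n,\{0,1\})$ are Hadamard, but the measure is not spectral; see \cite[Section 9]{AFL}. It would be interesting to know for which other digit sets an estimate like \eqref{eqkey} holds.

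\end{document}
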